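\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mM}{\mathfrak M}
\def\beq{\begin{equation}}
\def\eq{\end{equation}}
\def\p{\partial}
\def\res{\mathop{\hbox{\rm Res}}\limits}
\def\pf{\noindent\underline{\em Proof.} }

\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Vertex form of solutions of associative Yang-Baxter equation:}

\vspace{3mm}

{\Large\bf classification of rational $R$-matrices}

\vspace{3mm}

{\Large\bf and $(N,d)$ analogues of 11-vertex $R$-matrix}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

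\begin{abstract}
We consider skew-symmetric solutions of the four-parameter associative Yang-Baxter equation
with the standard simple poles. First, we prove that every such solution is gauge equivalent
to a canonical quantum $R$-matrix of vertex type, which depends on differences of the parameters
and is automatically unitary. Next, we classify the rational solutions in terms of
finite-dimensional data. Finally, for every coprime pair $(N,d)$ we construct an explicit rational
${\rm GL}_N$ $R$-matrix by an IRF-Vertex relation. For $d=1$ it is the higher rank
11-vertex $R$-matrix. As a by-product we confirm the conjecture of Atalikov and Zotov that the latter is
gauge equivalent to the solution of Burban and Kreussler.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\paragraph{$R$-matrix.} Let $\Mat=\Mat(N,\mC)$, let $E_{ij}$ be the matrix units and
$P_{12}=\sum E_{ij}\otimes E_{ji}$. Scalars are identified with multiples of the identity matrix,
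and $\tr_a$ is the trace over the $a$-th tensor component.
A quantum $R$-matrix of vertex type is a $\Mat^{\otimes2}$-valued function $R^\hbar_{12}(z)$ obeying
the quantum Yang-Baxter equation
\beq\label{qybe}
R_{12}^\hbar R_{13}^\hbar R_{23}^\hbar=R_{23}^\hbar R_{13}^\hbar R_{12}^\hbar\,,
\qquad R^\hbar_{ab}=R^\hbar_{ab}(z_a-z_b)\,.
\eq
Many applications to integrable systems require in addition the associative Yang-Baxter equation
\cite{FK,P1} and skew-symmetry:
\beq\label{aybe}
R^{\hbar}_{12}R^{\eta}_{23}=R^{\eta}_{13}R^{\hbar-\eta}_{12}+R^{\eta-\hbar}_{23}R^{\hbar}_{13}\,,
\qquad R_{12}^\hbar(z)=-R_{21}^{-\hbar}(-z)\,.
\eq
They also require unitarity, which means that $R_{12}^\hbar(z)R_{21}^\hbar(-z)$ is scalar.

\paragraph{11-vertex $R$-matrix and its higher rank version.}
Yang's $R$-matrix $1/\hbar+P_{12}/z$ has all these properties. So does its 11-vertex deformation
for $N=2$ \cite{Ch}, which was extended to all $N$ in \cite{Sm,LOZ1}. Atalikov and Zotov \cite{AZ}
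described this extension through a semi-dynamical $R$-matrix of the type introduced in \cite{ACF}.
Take distinct numbers $q_1,\dots,q_N$ with zero sum. Put $\varphi_{ii}(z)=1/z$,
$\varphi_{ij}(z)=1/z+N/(q_j-q_i)$ for $i\ne j$, and
\beq\label{sd}
\begin{split}
R^{\rm sd}_{12}(\hbar,z_1,z_2)=\sum_{i,j=1}^N\Big(&\varphi_{ij}(z_1-z_2)E_{ij}\otimes E_{ji}
+\varphi_{ij}(\hbar)E_{ii}\otimes E_{jj}\\
&-\varphi_{ij}(z_1+\hbar)E_{ij}\otimes E_{jj}+\varphi_{ij}(z_2)E_{jj}\otimes E_{ij}\Big)\,.
\end{split}
\eq
Let $\varrho(1),\dots,\varrho(N)$ be the numbers $0,1,\dots,N-2,N$ and
$g_{ij}(z)=(z+q_j)^{\varrho(i)}/\prod_{k\ne j}(q_j-q_k)$. The main result of \cite{AZ} (Theorem 2 there) is that
\beq\label{az}
R^{\rm AZ}_{12}=g_1(z_1+\hbar)\,g_2(z_2)\,R^{\rm sd}_{12}(\hbar,z_1,z_2)\,g_1^{-1}(z_1)\,g_2^{-1}(z_2+\hbar)
\eq
depends on $\hbar$ and $z_1-z_2$ only and solves (\ref{qybe}). The same paper establishes (\ref{aybe}), unitarity and
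the symmetry of arguments $R^\hbar_{12}(z)P_{12}=R^z_{12}(\hbar)$. It also conjectures that $R^{\rm AZ}$ is
gauge equivalent to the solution obtained in \cite{BK} from vector bundles on the cuspidal cubic curve.

\paragraph{Gauge transformations.} The IRF-Vertex relation (\ref{az}) fits into the following setting
\cite{P1,BK}. We call a function $R^{uv}_{12}(z_1,z_2)$ an {\em admissible solution} if
\beq\label{gen}
R^{uv}_{12}R^{uw}_{23}=R^{uw}_{13}R^{wv}_{12}+R^{vw}_{23}R^{uv}_{13}\,,\qquad
R^{uv}_{12}=-R^{vu}_{21}\,,\qquad R^{uv}_{ab}=R^{uv}_{ab}(z_a,z_b)\,,
\eq
and
\beq\label{poles}
R^{uv}_{12}(z_1,z_2)=\frac{1}{u-v}+\frac{P_{12}}{z_1-z_2}+\hbox{holomorphic function}
\eq
for $u,v$ in one disc and $z_1,z_2$ in another. The discs may be shrunk, and after translations we assume
that they are centered at $0$. If $R$ depends on $\hbar=u-v$ and $z_1-z_2$ only, then (\ref{gen}) is (\ref{aybe}).
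Any holomorphic $\GL_N$-valued function $g(u,z)$ acts on admissible solutions by the gauge transformation
\beq\label{gauge}
R^{uv}_{12}\ \mapsto\ g_1(u,z_1)\,g_2(v,z_2)\,R^{uv}_{12}\,g_1^{-1}(v,z_1)\,g_2^{-1}(u,z_2)\,.
\eq
For $R^{uv}=R^{\rm sd}(u-v,z_1+v,z_2+v)$ equation (\ref{gen}) is the semi-dynamical associative Yang-Baxter
equation of \cite{SZ,AZ}, and (\ref{az}) is the gauge transformation by $g(u+z)$.

\paragraph{Earlier results.} For the classical Yang-Baxter equation the reduction to the difference of
spectral parameters is due to Belavin and Drinfeld \cite{BD}, and the rational solutions were described by Stolin \cite{St}.
In the associative case Polishchuk classified the elliptic and trigonometric solutions of (\ref{aybe}) \cite{P1,P2}.
He deduced unitarity and (\ref{qybe}) from (\ref{aybe}) under the assumption that the classical ${\rm sl}_N$ $r$-matrix
has a period or has no infinitesimal symmetries \cite[Theorem 1.4]{P2}. This leaves out the rational solutions with symmetries.
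Burban and Kreussler \cite{BK} attached a solution of (\ref{gen}) to stable bundles of coprime rank $N$ and degree $d$ on a
cubic curve and reduced it to a function of $u-v,z_1,z_2$. An algorithm for the cuspidal solutions in this form was given by
Henrich \cite{He}. Abedin \cite{Ab} extended Stolin's theory to the associative equation without the parameter $\hbar$.

\paragraph{Purpose of the paper.} We extend the theorem of \cite{AZ} from the single solution (\ref{sd}) to all admissible
solutions, and then describe all rational $R$-matrices which arise.

In Section 2 we prove that {\em every} admissible solution is gauge equivalent to a canonical quantum $R$-matrix of vertex type
depending on the differences only (Theorem \ref{th1}). Unitarity turns out to be automatic, so the assumption of
\cite[Theorem 1.4]{P2} can be dropped.
In Section 3 we show that in the rational case the canonical form equals $1/\hbar+P_{12}/z$ plus a polynomial,
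and we give a Stolin type classification (Theorem \ref{th2}).
In Section 4 we write down an explicit rational $R$-matrix $R_{N,d}$ for each coprime pair $0<d<N$ (Theorem \ref{th3}).
The exchange of arguments sends $d$ to $d^{-1}$ modulo $N$. We show that $R_{N,1}=R^{\rm AZ}$ and that $R_{N,d}$ is gauge
equivalent to the Burban-Kreussler solution, which proves the conjecture of \cite{AZ}.

\section{Gauge transformation to the vertex form}

\subsection{Partial traces}

Let $R$ be admissible. Define the {\em dual} solution by
\beq\label{dual}
\check R^{z_1z_2}_{12}(u,v)=R^{uv}_{12}(z_1,z_2)P_{12}\,.
\eq
It is admissible too. Indeed, move the permutations in (\ref{gen}) for $\check R$ to the right and cancel
$P_{12}P_{23}=P_{13}P_{12}=P_{23}P_{13}$. By skew-symmetry the result is (\ref{gen}) for $R$ with the components $2$ and $3$ exchanged.

Let $\mu(X\otimes Y)=XY=\tr_2(X_1Y_2P_{12})$. Introduce
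\beq\label{ab}
\begin{gathered}
r^u_{12}=\lim_{v\to u}\Big(R^{uv}_{12}-\frac1{u-v}\Big)\,,\qquad
\alpha(u,z|z')=\tr_2\,r^u_{12}(z,z')\,,\\
\beta(u,z|u')=\mu\lim_{z'\to z}\Big(R^{uu'}_{12}(z,z')-\frac{P_{12}}{z-z'}\Big)\,.
\end{gathered}
\eq
The duality exchanges $\alpha$ and $\beta$. Put $l=g^{-1}\p_ug$ and $\check l=g^{-1}\p_zg$. The gauge transformation
(\ref{gauge}) sends $r_{12}$ to $g_1g_2(r_{12}+l_1-l_2)g_1^{-1}g_2^{-1}$. Hence, with $g=g(u,z)$,
\beq\label{rule}
\alpha\mapsto g\big(\alpha+Nl(u,z)-\tr\,l(u,z')\big)g^{-1}\,,\qquad
\beta\mapsto g\big(\beta+N\check l(u,z)-\tr\,\check l(u',z)\big)g^{-1}\,.
\eq
For a matrix function $F(u,z)$ denote the infinitesimal gauge transformation by
$$
\delta_FR=\big(F_1(u,z_1)+F_2(v,z_2)\big)R^{uv}_{12}-R^{uv}_{12}\big(F_1(v,z_1)+F_2(u,z_2)\big)\,.
$$
It vanishes if $F$ is a scalar function of $u$ alone or of $z$ alone.

\begin{predl}\label{p21}
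For any fixed $z'$ and $u'$,
\beq\label{der}
N(\p_u+\p_v)R=\delta_{\alpha(\cdot,\cdot|z')}R\,,\qquad
N(\p_{z_1}+\p_{z_2})R=\delta_{\beta(\cdot,\cdot|u')}R\,.
\eq
The product $\Pi^{uv}_{12}=R^{uv}_{12}R^{uv}_{21}$ equals
\beq\label{Pi}
\Pi^{uv}_{12}=\p_v\beta(u,z_1|v)\otimes1-1\otimes\p_{z_1}\alpha(v,z_2|z_1)\,.
\eq
\end{predl}
For solutions of (\ref{aybe}), formula (\ref{Pi}) and the method of its proof are due to Polishchuk \cite[Lemma 1.7]{P2}.

\medskip

\pf Let $w\to v$ in (\ref{gen}). Writing $R=R^{uv}$ we get
\beq\label{a}
R_{12}R_{23}=R_{13}r^v_{12}+r^v_{23}R_{13}+\p_vR_{13}\,.
\eq
The exchange $1\leftrightarrow3$, $u\leftrightarrow v$ and skew-symmetry turn this into
$R_{23}R_{12}=R_{13}r^u_{23}+r^u_{12}R_{13}-\p_uR_{13}$.
The two left hand sides have the same trace $\tr_2$. Since $\tr_2\,r_{12}^u=\alpha_1(u,z_1|z_2)$ and
$\tr_2\,r_{23}^u=-\alpha_3(u,z_3|z_2)$, equality of the traces of the right hand sides is the first formula in (\ref{der}),
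written for $R_{13}$ with $z'=z_2$. The second formula is dual to it.

Next, apply the map $\mu_{13}(X\otimes Y\otimes Z)=XZ\otimes Y$ to (\ref{a}). For any tensors $T$ and $\rho$ we have
$\mu_{13}(\rho_{32}T_{13})=\mu_{13}(T_{13}\rho_{12})$. As $r_{23}=-r_{32}$, this gives
$$
R_{12}(z_1,z_2)R_{21}(z_2,z_3)=\mu_{13}\Big(R_{13}\big(r^v_{12}(z_1,z_2)-r^v_{12}(z_3,z_2)\big)+\p_vR_{13}\Big)\,.
$$
Let $z_3\to z_1$ and use $\mu_{13}(P_{13}\rho_{12})=1\otimes\tr_1\rho_{12}$. The limit is (\ref{Pi}). $\blacksquare$

\medskip

Skew-symmetry implies $\Pi^{uv}_{12}=\Pi^{vu}_{21}$. Substitute (\ref{Pi}) into this equality and denote the traceless part by a circle:
\beq\label{defa}
\p_{u'}\beta^\circ(u,z|u')=-\p_{z'}\alpha^\circ(u,z|z')=:a(u,z)\,.
\eq
Thus $a$ depends on neither $u'$ nor $z'$, and $\Pi$ is scalar if and only if $a=0$. This condition is gauge invariant,
because (\ref{gauge}) conjugates $\Pi$ by $g_1(u,z_1)g_2(v,z_2)$.

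\subsection{Unitarity}

Solve the linear differential equation $N\p_zg=-g\,(\beta(u,z|0)-1/u)$ with $g(u,0)=1$. Then
$(\p_{z_1}+\p_{z_2})R+\delta_{\check l}R=0$ by (\ref{der}). So the transformed solution depends on $z_1,z_2$ through
$z_1-z_2$. We work in this gauge throughout the subsection.

Fix $u$ and write $r^u(z_1,z_2)=r(z_1-z_2)$. By (\ref{defa}) the derivative of $\alpha^\circ$ is constant, so that
\beq\label{alpha}
\tr_2\,r_{12}(z)=\zeta(z)+za+b\,,\qquad \tr_1\,r_{12}(z)=\zeta(z)+za-b\,.
\eq
Here $a,b$ are constant traceless matrices and $\zeta(z)=1/z+\dots$ is an odd scalar function.
For a principal part $\pi\in z^{-1}\Mat[z^{-1}]$ put
$$
x_\pi(z)=\res_{w=0}\tr_2\big(r_{12}(z-w)\pi_2(w)\big)=\pi(z)+\hbox{holomorphic function}\,,
$$
and let $\mA=\mC\oplus\{x_\pi:\ \res\,\tr\,\pi=0\}$.

\begin{lemma}\label{l21}
$\mA$ is closed under differentiation and under multiplication.
\end{lemma}

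\pf The first statement follows from $x_\pi'=x_{\pi'}$. The constant term of (\ref{a}) at $u=v$ is
$$
r_{13}r_{12}=r_{12}r_{23}-r_{23}r_{13}+m_{12}+m_{23}+m_{31}\,,
$$
where $m=\p_u(R^{uv}-\frac1{u-v})|_{u=v}$. Take $x_\pi,x_\sigma\in\mA$. Multiply the identity by
$\pi_3(z_3)\sigma_2(z_2)$, apply $\tr_2\tr_3$, and take the residue first at $z_3=0$ and then at $z_2=0$.
The left hand side gives $x_\pi x_\sigma$. The terms $m_{12}$ and $m_{31}$ give zero since
$\res\,\tr\,\pi=\res\,\tr\,\sigma=0$, and $m_{23}$ gives a scalar constant. The remaining two terms give finite sums of
expressions $\tr_2(\p^kr_{12}(z_1)X_2)$. Therefore $x_\pi x_\sigma=c+x_\kappa$ for some principal part $\kappa$.

It remains to check that $\res\,\tr(x_\pi x_\sigma)=0$. Put $\rho(z)=r(z)-P/z$. This residue is the sum of
$\res_{z=0}\res_{w=0}\tr_1\tr_2\big(\rho_{12}(z-w)\pi_1(z)\sigma_2(w)\big)$ and the same expression with
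$\pi\leftrightarrow\sigma$. They cancel by skew-symmetry. $\blacksquare$

\begin{predl}\label{p22}
We have $a=0$. Up to an additive constant, $-\zeta'$ is a Weierstrass $\wp$-function, possibly degenerate.
\end{predl}

\pf By (\ref{alpha}), the traces of all elements of $\mA$ lie in the linear span $M$ of the functions
$z,1,\zeta',\zeta'',\dots$ Also, $\mA$ contains $x'_{1/z}=\zeta'+a$ and its derivative $\zeta''$, which is scalar.

Suppose $a\neq0$. Choose a traceless $X$ with $\tr(aX)=1$. Adding a constant to $x_{X/z}$ we get $x\in\mA$ with $\tr\,x=z$.
Then $z\zeta''=\tr(\zeta''x)\in M$. This function is even and has a double pole, so $z\zeta''=-2\zeta'+c$.
Hence $\zeta'=-z^{-2}+c/2$, and $M$ consists of Laurent polynomials which are $O(z)$ at infinity.

By Lemma \ref{l21}, $\tr\,x^k\in M$ for all $k$. In particular, the coefficients of the characteristic polynomial of $x$ are
Laurent polynomials. Its roots $\lambda_i(z)$ are thus defined for all $z\ne0$, and $\sum_i\lambda_i^k=O(z)$ as $z\to\infty$ for each $k$.
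So the first $N$ power sums of the numbers $\lambda_i^2/z$ are bounded, and then the numbers themselves are bounded.
This contradicts $\sum_i\lambda_i=z$. Thus $a=0$.

Now $\zeta'\in\mA$, so $(\zeta')^2\in M$. By parity $(\zeta')^2=-\zeta'''/6+2c_1\zeta'+c_2$. This is the Weierstrass equation
$\wp''=6\wp^2-g_2/2$ for $\wp=c_1-\zeta'$. $\blacksquare$

\subsection{Normal form and quantum Yang-Baxter equation}

We call an admissible solution {\em normal} if
\beq\label{normal}
\alpha=\zeta(z-z')\,,\qquad \beta=\check\zeta(u-u')\,,\qquad \zeta(z)=1/z+O(z^3)
\eq
for some scalar functions $\zeta,\check\zeta$. These functions are odd by skew-symmetry. Due to (\ref{der}) a normal
solution has the form $R^\hbar(z)$ with $\hbar=u-v$ and $z=z_1-z_2$.

\begin{predl}\label{p23}
Every admissible solution is gauge equivalent to a normal one. The latter is unique up to conjugation by $g_0\otimes g_0$
with constant $g_0$.
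\end{predl}

\pf In the gauge of the previous subsection $\alpha=\zeta(u,z-z')+b(u)$. Differentiate the first equation in (\ref{der})
with respect to $z'$. We find that $\p_z\zeta(u,z)-\p_z\zeta(v,z)$ does not depend on $z$. Hence
$\zeta(u,z)=\zeta(z)+c(u)z$ with $\zeta(z)=1/z+O(z^3)$. Apply the gauge transformation
$g=e^{-zC(u)/N}h(u)$, where $C'=c$ and $Nh'=-hb$. It preserves the dependence on $z_1-z_2$, and (\ref{rule}) gives
$\alpha=\zeta(z-z')$. By (\ref{der}) the solution now depends on the two differences only. Since $a=0$, we have
$\beta=\check\zeta(u-u')+\check b$ with a constant traceless $\check b$. The transformation $g=e^{-z\check b/N}$
removes $\check b$ and does not change $\alpha$.

If $g$ relates two normal solutions, then $l$ and $\check l$ are scalar by (\ref{rule}), so $g=e^{\chi(u,z)}g_0$.
Moreover, $\p_u\chi(u,z)-\p_u\chi(u,z')=O((z-z')^3)$. Therefore $\p_u\p_z\chi=0$, and $e^\chi$ cancels in (\ref{gauge}).
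$\blacksquare$

\begin{predl}\label{p24}
For a normal solution $\check\zeta=\zeta$. In particular, the dual solution is also normal.
\end{predl}

\pf By (\ref{Pi}), $R^\hbar(z)R^{-\hbar}(z)=\check\zeta'(\hbar)-\zeta'(z)$. Write $-\zeta'=s^{-2}$ and
$-\check\zeta'=\check s^{-2}$, where $s,\check s$ are odd functions of the form $z+O(z^3)$, and put $\gamma=\check s^{-1}\circ s$.
Near the origin the product vanishes exactly when $\hbar=\pm\gamma(z)$.
As $zR^{\gamma(z)}(z)\to1+P$, the kernel of $R^{-\gamma(z)}(z)$ has dimension at least $N(N+1)/2>N^2/2$ for small $z$.

In (\ref{aybe}) put $z_1-z_2=\epsilon$, $z_2-z_3=2\epsilon$, $\hbar-\eta=-\gamma(\epsilon)$ and $\eta=-\gamma(2\epsilon)$.
By the dimension count $R_{12}^{\hbar-\eta}$ and $R_{23}^\eta$ annihilate a common vector $\xi\ne0$. Hence
$R^{\gamma(\epsilon)}_{23}(2\epsilon)R^\hbar_{13}(3\epsilon)\xi=0$. The first factor is invertible, so the second one is not.
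This means that $\gamma(\epsilon)+\gamma(2\epsilon)=\gamma(3\epsilon)$. Comparing Taylor coefficients we get $\gamma(z)=z$.
$\blacksquare$

\medskip

We arrive at the first main result.

\begin{theor}\label{th1}
Every admissible solution is gauge equivalent to a normal solution $R^\hbar_{12}(z)$, which is unique up to constant conjugation.
The latter is a quantum $R$-matrix of vertex type depending on the difference of spectral parameters, and
\beq\label{unit}
R^\hbar_{12}(z)R^\hbar_{21}(-z)=\wp(\hbar)-\wp(z)
\eq
for a possibly degenerate Weierstrass function $\wp$. In any gauge $\Pi^{uv}_{12}=\wp(u-v)-\wp(z_1-z_2)$, and every
admissible solution of the form $R^{u-v}(z_1,z_2)$ satisfies the quantum Yang-Baxter equation.
\end{theor}

\pf Everything except the quantum Yang-Baxter equation follows from (\ref{Pi}) and Propositions \ref{p22}--\ref{p24}.
For the rest we recall the argument of \cite{P2,LOZ2}. Equation (\ref{gen}) and its version with $1\leftrightarrow3$ give
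$$
R_{13}^\hbar R_{12}^\hbar=R_{12}^{2\hbar}R_{23}^\hbar-R_{23}^{-\hbar}R_{13}^{2\hbar}\,,\qquad
R_{12}^\hbar R_{13}^\hbar=R_{23}^\hbar R_{12}^{2\hbar}-R_{13}^{2\hbar}R_{23}^{-\hbar}\,.
$$
So both sides of (\ref{qybe}) are equal to
$R_{23}^\hbar R_{12}^{2\hbar}R_{23}^\hbar+(\wp(\hbar)-\wp(z_2-z_3))R_{13}^{2\hbar}$. $\blacksquare$

\paragraph{Remark.} Let $N>1$, and let $R^\hbar(z)=1/\hbar+O(1)$ be a meromorphic solution of (\ref{aybe}) which is
generically nondegenerate as a tensor. By \cite[Lemma 1.5]{P2} it has a simple pole at $z=0$ with residue $cP$, $c\ne0$.
No other polar curve passes through the origin, as one sees by solving (\ref{aybe}) for $R_{12}^\hbar$ at fixed generic $\eta$ and $z_2-z_3$.
After rescaling of $z$ the solution is admissible. Hence unitarity and (\ref{qybe}) hold for all solutions considered in
\cite[Theorem 1.4]{P2}.

\paragraph{Example.} Consider $R^{\rm sd}(u-v,z_1+v,z_2+v)$ on discs where $u+z\ne0$, and the matrix $g$ from (\ref{az}).
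According to \cite[Section 3.2]{AZ}, the matrix $l=g^{-1}g'$ has the entries $l_{ij}(z)=\varphi_{ij}(z)/N$ for $i\ne j$ and
$l_{ii}(z)=1/(Nz)+\sum_{k\ne i}1/(q_i-q_k)$. From (\ref{sd}) we read off
$$
\alpha=\frac1{z-z'}-Nl(u+z)+\tr\,l(u+z')\,.
$$
By (\ref{rule}), $g(u+z)$ transforms this into $1/(z-z')$. The solution is self-dual \cite[Lemma 4.1]{AZ}, so $\beta$ is transformed into
$1/(u-u')$. Thus (\ref{az}) is exactly the passage to the normal form.

\section{Classification of rational $R$-matrices}

We call an admissible solution {\em rational} if $\wp(z)=1/z^2$. Then (\ref{unit}) is the unitarity condition used in \cite{AZ}.
To a tensor $T_{12}$ we assign the operator $\hat TX=\tr_2(T_{12}X_2)$ on $\Mat$.

\subsection{Polynomiality}

\begin{predl}\label{p31}
For a normal rational solution, $\tr_1R^\hbar_{12}(z)=\tr_2R^\hbar_{12}(z)=\phi^\hbar(z):=N/\hbar+1/z$ and
\beq\label{poly}
R^\hbar_{12}(z)=\frac1\hbar+\frac{P_{12}}z+\hbox{polynomial in $\hbar$ and $z$}\,.
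\eq
\end{predl}

\pf Here $\zeta(z)=1/z$. Put $\tau(z)=\tr_2R^\hbar_{12}(z)$ and apply $\tr_2\tr_3$ to (\ref{a}):
$$
\hat R^\hbar(x)\,\tau(y)=\Big(\frac1x+\frac1y-N\p_\hbar\Big)\tau(x+y)\,.
$$
Suppose that $\tau=\phi^\hbar+\hbar^ks+O(\hbar^{k+1})$ with $s\ne0$. Then $k\geq1$ and $s(z)$ is holomorphic.
The terms without $s$ give $\phi^\hbar(x)\phi^\hbar(y)$ on both sides. At order $\hbar^{k-1}$ what remains is
$Ns(x)+\tr\,s(y)=-Nk\,s(x+y)$. Setting $y=0$ we see that $s$ is a scalar constant, and then $(k+2)s=0$.
So $\tau=\phi^\hbar$. The formula for $\tr_1$ follows by skew-symmetry.

Now the trace $\tr_2$ of (\ref{aybe}) takes the form
\beq\label{resolv}
\hat R^\hbar(x)\hat R^\eta(y)=\phi^{\hbar-\eta}(x)\hat R^\eta(x+y)+\phi^{\eta-\hbar}(y)\hat R^\hbar(x+y)\,.
\eq
Fix $\eta$ and $y$. Write (\ref{resolv}) for the pairs $(x,y)$ and $(x+y,-y)$, and eliminate $\hat R^\hbar(x+y)$. We find that
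$$
\hat R^\hbar(x)\Big(\hat R^\eta(y)\hat R^\eta(-y)+\frac1{y^2}-\frac{N^2}{(\hbar-\eta)^2}\Big)
$$
is a polynomial in $1/(\hbar-\eta)$ of degree at most two. The bracket is independent of $x$ and is invertible for generic $\hbar$.
Hence $R^\hbar(z)$ is rational in $\hbar$, of bounded degree and with a denominator independent of $z$.
The same is true for the dual solution. So $R$ is a rational function whose poles lie on lines $\hbar={\rm const}$ and $z={\rm const}$.

Let $\hbar_0$ be a pole with the leading coefficient $C(z)$. The leading term of (\ref{aybe}) as $\hbar-\eta\to\hbar_0$ gives
$R_{13}^\eta C_{12}=C_{32}R_{13}^{\eta+\hbar_0}$. Combining this with the same relation for $1\leftrightarrow3$ we obtain
$R_{31}^\eta R_{13}^\eta C_{12}=C_{12}R_{31}^{\eta+\hbar_0}R_{13}^{\eta+\hbar_0}$.
By (\ref{unit}), $\eta^{-2}=(\eta+\hbar_0)^{-2}$ for all $\eta$, so $\hbar_0=0$. By duality the only pole in $z$ is $z=0$.
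Now (\ref{poly}) follows from (\ref{poles}). $\blacksquare$

\subsection{Orders and finite-dimensional data}

Put $K=\mC((z^{-1}))$, $\mO=\mC[[z^{-1}]]$ and $\mO_c=\mC+z^{-2}\mO$. Rational functions are expanded at $z=\infty$.
For $x,y\in\Mat(K)$ let $\langle x,y\rangle$ be the coefficient of $z^{-1}$ in $\tr(xy)$.

An {\em order} is a unital subalgebra $W\subset\Mat(K)$ such that $W=W^\perp$ and $W\supset z^{-m}\Mat(\mO)$ for some $m$.
It is {\em spherical} if $W\cap\Mat[z]=\mC$. This is a local version of Polishchuk's symmetric spherical orders, see \cite{P3}.
The group $\GL_N(\mC[z])$ acts on spherical orders by conjugation.

For $0\le d<N$ let $\Delta={\rm diag}(z,\dots,z,1,\dots,1)$ with $d$ entries $z$. Let $\mathfrak p_d\subset\Mat$ be the algebra of block
upper triangular matrices with blocks of sizes $d$ and $N-d$. By a {\em triple} $(d,S,\omega)$ we mean such a number $d$, a unital subalgebra
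$S\subset\Mat$ and a skew-symmetric bilinear form $\omega$ on $S$ with the properties
\beq\label{cocycle}
\omega(XX',X'')+\omega(X'X'',X)+\omega(X''X,X')=0\,,
\eq
\beq\label{nondeg}
S+\mathfrak p_d=\Mat\,,\qquad \ker\big(\omega|_{S\cap\mathfrak p_d}\big)=\mC\,.
\eq
To a triple we assign
\beq\label{W}
W=\Delta\Big\{X+\frac Yz+O(z^{-2}):\ X\in S,\ \ \tr(YX')=\omega(X,X')\ \hbox{ for all }X'\in S\Big\}\Delta^{-1}.
\eq
The next statement follows the method of \cite{St,Ab}. There the intersection $W\cap\Mat[z]$ is zero.

\begin{predl}\label{p32}
Every order contains $\mO_c$. Formula (\ref{W}) defines a spherical order, and every spherical order is conjugate to one of this form.
\end{predl}

\pf An order $W=W^\perp$ is contained in $z^{m-2}\Mat(\mO)$. So the $\mO$-span of $W\mO^N$ is a $W$-stable lattice.
By the Birkhoff factorization, after conjugation this lattice is ${\rm diag}(z^{k_i})\mO^N$. Let $\mM$ be its endomorphism algebra. Then
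\beq\label{sandwich}
z^{-2}\mM=\mM^\perp\subset W\subset\mM\,,
\eq
and in particular $\mO_c\subset W$. If $W$ is spherical, then $z^{k_i-k_j-2}E_{ij}\in W$ forces $k_i-k_j\le1$. So we may take
$\mM=\Delta\Mat(\mO)\Delta^{-1}$.

The orders satisfying (\ref{sandwich}) correspond to the unital Lagrangian subalgebras of
$\mM/z^{-2}\mM\cong\Mat\oplus z^{-1}\Mat$. The Lagrangian subspaces are given by (\ref{W}) with an arbitrary subspace $S$ and an arbitrary
skew-symmetric $\omega$. Such a subspace is a unital subalgebra if and only if $S$ is one and (\ref{cocycle}) holds. (Note that (\ref{cocycle})
implies $\omega(1,\cdot)=0$.)

Finally, $\Delta^{-1}\Mat[z]\Delta\cap\Mat(\mO)=\mathfrak p_d+z^{-1}\mathfrak p_d^\perp$, where the complement is taken with respect to the trace form.
So the elements of $W\cap\Mat[z]$ with $X=0$ form the space $(S+\mathfrak p_d)^\perp$. The possible values of $X$ are those
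$X\in S\cap\mathfrak p_d$ for which $\omega(X,\cdot)$ vanishes on $S\cap\mathfrak p_d$. Hence $W$ is spherical if and only if (\ref{nondeg}) holds.
$\blacksquare$

\subsection{$R$-matrices from orders}

For an order $W$ put $W_\hbar=(1+\frac\hbar{Nz})W$. Since $\mO_c\subset W$, we have
$$
W_\hbar W_\eta\subset W_{\hbar+\eta}\,,\qquad W_\hbar^\perp=W_{-\hbar}\,,\qquad
y\in W_\hbar\ \Longleftrightarrow\ \Big(1-\frac\hbar{Nz}\Big)y\in W\,.
$$
The following is an elementary form of the residue and evaluation construction of \cite{P1,BK,P3}.

\begin{predl}\label{p33}
Let $W$ be spherical. For generic $\hbar$ there is a unique tensor
$$
R^\hbar_W(z,w)=\frac{P_{12}}{z-w}+\hbox{polynomial in $z$}
$$
which, as a function of $z$, lies in $W_\hbar\otimes\Mat$. It is a rational admissible solution with $\alpha=1/(z-z')$, and it determines $W$.
\end{predl}

\pf By (\ref{sandwich}), $W_\hbar\cap\Mat[z]$ is the solution space of a finite linear system with coefficients polynomial in $\hbar$.
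Suppose it is nonzero for infinitely many $\hbar$. Then there is a solution $y(\hbar)$ which is polynomial in $\hbar$ and has $y(0)\ne0$.
Since $W$ is spherical, we may take $y(0)=1$. Differentiating in $\hbar$ we get $y'(0)-1/(Nz)\in W$. This is impossible,
because this element is not orthogonal to $1\in W$. So $W_{\pm\hbar}\cap\Mat[z]=0$ for generic $\hbar$. Passing to orthogonal complements,
$$
\Mat(K)=W_\hbar\oplus\Mat[z]\,.
$$
This defines $R_W$ and shows that $R_W-P/(z-w)$ is polynomial in $z,w$ and rational in $\hbar$.
The Taylor coefficients in $w$ of the functions $y=\hat R_W^\hbar(z,w)X$ span a dense subspace of $W_\hbar$. So $R_W$ determines $W$.

The pairing $\langle\hat R_W^\hbar(z,w)X,\hat R_W^{-\hbar}(z,w')X'\rangle$ vanishes. Computing it as the sum of the residues at $z=w$ and $z=w'$
we get skew-symmetry. The difference of the two sides of the associative Yang-Baxter equation, as a function of $z_1$, lies in
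$W_\hbar\otimes\Mat^{\otimes2}$. Its residue at $z_1=z_2$ vanishes identically, and its residue at $z_1=z_3$ vanishes by skew-symmetry.
So it is a polynomial in $z_1$, and therefore it is zero.

If $y$ has a pole at $\hbar=0$, then the leading coefficient lies in $W\cap\Mat[z]=\mC$. On the other hand,
$\langle(1-\frac\hbar{Nz})y,1\rangle=0$ means that $\hbar\langle y,z^{-1}\rangle=N\tr X$. Hence the pole is at most simple and the residue is $\tr X$.
This proves (\ref{poles}). Finally, $\phi^\hbar(z-w)\in W_\hbar$, so $\tr_2R_W=\phi^\hbar(z-w)$ and $\alpha=1/(z-z')$.
Comparing the dependence on $z_2$ in (\ref{Pi}) and in Theorem \ref{th1} we get $\wp(z)=1/z^2$. $\blacksquare$

\begin{predl}\label{p34}
Every normal rational solution equals $R_W$ for some spherical $W$. For every spherical $W$, the solution $R_W$ is brought to
the normal form by some $g(z)\in\GL_N(\mC[z])$.
\end{predl}

\pf By (\ref{poly}) the algebra $\mA$ of Lemma \ref{l21} lies in $\Mat[z,z^{-1}]$ and contains $z^{-m}\Mat[z^{-1}]$ for large $m$.
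Let $W$ be its closure in $\Mat(K)$. It consists of the elements $c+x_\pi$, where $\pi\in z^{-1}\Mat(\mO)$ and $\langle\pi,1\rangle=0$.
Thus $W$ is an algebra with $W\cap\Mat[z]=\mC$ and $W+\Mat[z]=1^\perp$. It follows that
$W\subset W^\perp\subset W+\Mat[z]$ and $W^\perp\cap\Mat[z]=\mC$. So $W=W^\perp$ is a spherical order.

Replace $(\hbar,\eta,x,y)$ by $(\epsilon,\hbar,z,-w)$ in (\ref{resolv}) and take the constant term in $\epsilon$:
$$
\phi^{-\hbar}(z)\hat R^\hbar(z-w)X=\hat r(z)\hat R^\hbar(-w)X-\phi^\hbar(-w)\hat r(z-w)X-\frac N{\hbar^2}\,\tr X\,.
$$
The right hand side has the form $c+x_\pi$, and $\langle\pi,1\rangle=0$ because $\tr_1R^\hbar=\phi^\hbar$.
Since $\phi^{-\hbar}(z)$ is proportional to $1-\frac\hbar{Nz}$, we get $R^\hbar(z-w)\in W_\hbar\otimes\Mat$. Thus $R=R_W$.

Now let $W$ be any spherical order, and let $g(u,z)$ take $R_W$ to a normal solution $R$. Both have $\alpha=1/(z-z')$.
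By (\ref{rule}), $l$ is a scalar function of $u$, so we may assume that $g=g(z)$. Then
$$
\hat r(z-w)\,{\rm Ad}\,g(w)={\rm Ad}\,g(z)\,\hat r_W(z,w)\,.
$$
The operators $(z-w)\hat r(z-w)$ and $(z-w)\hat r_W(z,w)$ are polynomial and equal the identity at $z=w$.
Fixing $w$ we see that ${\rm Ad}\,g(z)$ is rational. Taking a generic $w$ near an arbitrary point $z_0$ we see that
${\rm Ad}\,g(z)$ is regular and invertible at $z_0$. So it is an automorphism of the $\mC[z]$-algebra $\Mat[z]$.
Over a principal ideal domain all such automorphisms are inner. Hence $g\in\GL_N(\mC[z])$ up to a scalar function of $z$,
which cancels in (\ref{gauge}). $\blacksquare$

\medskip

The gauge transformation by $g\in\GL_N(\mC[z])$ takes $R_W$ to $R_{gWg^{-1}}$. So Propositions \ref{p31}--\ref{p34}
and the uniqueness of the normal form yield

\begin{theor}\label{th2}
The map $W\mapsto R_W$ is a bijection from the $\GL_N(\mC[z])$-conjugacy classes of spherical orders to the gauge classes of
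rational admissible solutions. Every class is obtained from a triple $(d,S,\omega)$ by (\ref{W}). Its normal representative is a
quantum $R$-matrix of the form (\ref{poly}), related to $R_W$ by a polynomial gauge transformation.
\end{theor}

For example, the triple $(0,\mC,0)$ gives Yang's $R$-matrix. As in Stolin's classification, different triples may give the same
class, and we do not claim a finite list of triples.

\section{IRF-Vertex relations and $(N,d)$ analogues of 11-vertex $R$-matrix}

The construction of this section is a rational counterpart of Odesskii's identity for theta functions of several variables
\cite{Od} (see \cite{CKS} for a detailed proof). With one variable it goes back to the $R$-operators of Shibukawa and Ueno \cite{SU},
whose degenerations were studied in \cite{EH}. We do not use a limiting procedure.

\subsection{Intertwining vectors}

Let $0<d<N$ be coprime. Expand
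$$
\frac Nd=n_p-\frac1{n_{p-1}-\dots-\frac1{n_1}}\,,\qquad n_t\ge2\,.
$$
Let $d_t$ and $d'_t$ ($0\le t\le p+1$) be the solutions of the recurrence
\beq\label{rec}
n_ts_t=s_{t-1}+s_{t+1}\,,\qquad t=1,\dots,p\,,
\eq
with $d_0=0$, $d_1=1$ and $d'_{p+1}=0$, $d'_p=1$. By the standard properties of continued fractions, $d_p=d$, $d_{p+1}=d'_0=N$,
and $d'=d'_1$ is the inverse of $d$ modulo $N$. The reversed sequence of the $n_t$ corresponds to $N/d'$.

Let $\Theta(x_0,x_{p+1})$ be the space of polynomials $f(x_1,\dots,x_p)$ such that for each $t=1,\dots,p$
$$
f=c_t\,x_t^{n_t}\Big(1-\frac{x_{t-1}+x_{t+1}}{x_t}\Big)+O(x_t^{n_t-2})\quad\hbox{as }x_t\to\infty\,,
\eqno(C_t)
$$
where $c_t$ does not depend on $x_t$ and may vanish. These conditions are invariant under the shift of $(x_0,\dots,x_{p+1})$ by any solution of (\ref{rec}).
Let $\psi$ be a column whose entries form a basis of $\Theta(0,0)$. Then the entries of
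\beq\label{Psi}
\Psi(x_0,\dots,x_{p+1})=\psi(x_1-s_1,\dots,x_p-s_p)\,,\qquad s_t=\frac{d'_tx_0+d_tx_{p+1}}N\,,
\eq
form a basis of $\Theta(x_0,x_{p+1})$.

\begin{lemma}\label{l41}
$\dim\Theta(x_0,x_{p+1})=N$. There is a matrix $G\in\GL_N(K)$ with $\deg_z\det G=d$ such that for each $u$ the vectors
$$
\Big(1+\frac{x_p}z\Big)\Psi(u,x_1,\dots,x_p,z)\,,\qquad (x_1,\dots,x_p)\in\mC^p\,,
$$
generate the $\mO_c$-module $\Lambda_u=(1+\frac u{Nz})\,G\,\mO_c^N$.
\end{lemma}

\pf Passing from $x_0=0$ to $x_0=u$ shifts $x_p$ by $u/N$. This multiplies $1+x_p/z$ by $1+\frac u{Nz}$ times a unit of $\mO_c$.
So it suffices to treat $x_0=0$.
Let $M_t$ be the $\mC[x_t]$-module of polynomials in $x_1,\dots,x_t$ satisfying $(C_1),\dots,(C_{t-1})$.
We prove two statements by induction on $t=1,\dots,p+1$.

(i) $M_t$ has a basis of $d_t$ elements, of which $d_{t-1}$ have degree $1$ in $x_t$ and the others have degree $0$. Their leading coefficients
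in $x_t$ are linearly independent. Denote the span of these coefficients by $L_t$.

(ii) For each $\ell\in L_t$ the module $M_t[x_t^{-1}]$ contains an element $\tilde\ell=(1-x_{t-1}/x_t)\ell+O(x_t^{-2})$.

Both are clear for $M_1=\mC[x_1]$. Assume them for some $t\le p$. By (i), the leading coefficient of any element of $M_t[x_t^{-1}]$ lies in $L_t$,
and the space $H=\{f\in M_t:\deg_{x_t}f\le n_t\}$ has dimension $(n_t+1)d_t-d_{t-1}=d_{t+1}+d_t$. For $f\in H$ write
$$
(1+x_{t-1}/x_t)f=A(f)\,x_t^{n_t}+B(f)\,x_t^{n_t-1}+\dots
$$
Then $\ell=A(f)$ lies in $L_t$. Subtracting $x_t^{n_t}\tilde\ell$ from $f$ we see that $B(f)\in L_t$ as well.
By (i) and $n_t\ge2$, the map $(A,B):H\to L_t\oplus L_t$ is surjective.

Condition $(C_t)$ reads $(B+x_{t+1}A)f=0$. Choose a basis $\ell_i$ of $L_t$ and a basis $e_i,e_i',h_j$ of $H$ which $(A,B)$ sends to
$(\ell_i,0)$, $(0,\ell_i)$, $(0,0)$. The $d_{t+1}$ elements $x_{t+1}e'_i-e_i$ and $h_j$ form a basis of solutions, both over $\mC[x_{t+1}]$
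and for each numerical value of $x_{t+1}$. This proves (i) with $L_{t+1}=\ker A$. For $t=p$ it also gives $\dim\Theta=N$.
If $\ell\in\ker A$, then $x_t\ell\in H$ and $A(x_t\ell)=B(\ell)$. Choose $h\in H$ with $A(h)=B(x_t\ell)$ and $B(h)=0$. Then
$\ell-x_t\ell/x_{t+1}+h/x_{t+1}^2$ is annihilated by $B+x_{t+1}A$. This proves (ii).

Now put $z=x_{p+1}$. The entries of $\Psi$ lie in $M_{p+1}$ and form a basis of $\Theta(0,z)$ for each $z$. So they form a $\mC[z]$-basis of $M_{p+1}$.
Let $\ell$ be the column of leading coefficients of the basis (i) of $M_{p+1}$, and define $G$ by $\Psi=G\tilde\ell$.
Then $\deg\det G$ is the sum of the degrees of the basis elements, that is $d_p=d$. The vectors
$(1+x_p/z)\tilde\ell=\ell(x_1,\dots,x_p)+O(z^{-2})$ generate $\mO_c^N$, since the values of $\ell$ span $\mC^N$. $\blacksquare$

\subsection{Vertex $R$-matrices and their properties}

For $x=(x_0,\dots,x_{p+1})$ and $y=(y_0,\dots,y_{p+1})$ put $(y|x)_t=(y_0,\dots,y_t,x_{t+1},\dots,x_{p+1})$.

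\begin{predl}\label{p41}
There is a unique function $R=R_{N,d}$ of the variables $\hbar=y_0-x_0$ and $z=x_{p+1}-y_{p+1}$ satisfying the IRF-Vertex relation
\beq\label{irf}
R^{\hbar}_{12}(z)\,\Psi(x)\otimes\Psi(y)=\sum_{t=0}^p\Big(\frac1{x_{t+1}-y_{t+1}}-\frac1{x_t-y_t}\Big)\,
\Psi\big((y|x)_t\big)\otimes\Psi\big((x|y)_t\big)\,.
\eq
It has the form (\ref{poly}).
\end{predl}

\pf For $1\le s\le p$ the poles at $x_s=y_s$ cancel between the terms $t=s-1$ and $t=s$. So the right hand side is a polynomial in
$x_1,\dots,x_p,y_1,\dots,y_p$. The coefficient of the $t$-th term, as a function of $x_t$ and of $x_{t+1}$ respectively, is proportional to
\beq\label{coef}
1-\frac{x_{t+1}-y_{t+1}}{x_t}+O(x_t^{-2})\qquad\hbox{and}\qquad 1-\frac{x_t-y_t}{x_{t+1}}+O(x_{t+1}^{-2})\,.
\eq
In the arguments of $\Psi$ in this term, $x_t$ has the neighbour $y_{t+1}$ instead of $x_{t+1}$, and $x_{t+1}$ has the neighbour $y_t$ instead of $x_t$.
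The factors (\ref{coef}) compensate exactly for these replacements. Hence each term satisfies all the conditions $(C_s)$ in $x$, and by symmetry also in $y$.
So the components of the sum lie in $\Theta(x_0,x_{p+1})\otimes\Theta(y_0,y_{p+1})$. The components of $\Psi(x)\otimes\Psi(y)$ are a basis of this space,
which defines $R$.

Both $\Psi(x)\otimes\Psi(y)$ and the sum are invariant under a simultaneous shift of $x$ and $y$ by a solution of (\ref{rec}). Hence $R$ depends on $\hbar$ and $z$ only.
By (\ref{Psi}) and (\ref{irf}), $\hbar zR$ is a polynomial. The terms $t=0$ and $t=p$ give the residues $1$ at $\hbar=0$ and $P_{12}$ at $z=0$. $\blacksquare$

\begin{theor}\label{th3}
$R_{N,d}$ is a normal rational solution, and $R_{N,d}=R_W$ for $W=G\,\Mat(\mO_c)\,G^{-1}$. In particular, it satisfies the quantum and associative
Yang-Baxter equations, skew-symmetry, and unitarity (\ref{unit}) with $\wp(z)=1/z^2$. The $R$-matrices with different $d$ are not gauge equivalent.
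If $dd'\equiv1\pmod N$ and the bases $\psi$ for $d$ and $d'$ are related by reversal of the variables, then
\beq\label{fourier}
R^\hbar_{N,d}(z)P_{12}=R^z_{N,d'}(\hbar)\,.
\eq
\end{theor}

\pf $W$ is an order, because $\Mat(\mO_c)^\perp=\Mat(\mO_c)$. In (\ref{irf}) put $x_0=0$, $y_0=\hbar$, $x_{p+1}=z$, $y_{p+1}=w$ and multiply by $1+x_p/z$.
By Lemma \ref{l41} the terms with $t<p$ lie in $\Lambda_\hbar\otimes\mC^N$. So does the term with $t=p$, since by (\ref{coef}) its coefficient becomes
proportional to $1+y_p/z+O(z^{-2})$. Thus $R^\hbar(z-w)$ maps $\Lambda_0\otimes\mC^N$ to $\Lambda_\hbar\otimes\mC^N$, which means that it lies in $W_\hbar\otimes\Mat$.

The constant term in $\hbar$ of $(1-\frac\hbar{Nz})R^\hbar(z-w)$ is $r(z-w)-\frac1{Nz}$, and it lies in $W\otimes\Mat$. So $W+\Mat[z]$ contains all $Xz^{-k}$ with $k\ge2$
and all $X/z$ with $\tr X=0$. Its orthogonal complement $W\cap\Mat[z]$ is therefore $\mC$. Hence $W$ is spherical and $R=R_W$.
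By Proposition \ref{p33}, $R$ is a rational admissible solution with $\alpha=1/(z-z')$.

Write the left hand side of (\ref{irf}) as $R^\hbar(z)P_{12}\Psi(y)\otimes\Psi(x)$. Take the reversed sequence $y$ as the new $x$, the reversed sequence $x$
as the new $y$, and replace $t$ by $p-t$. We obtain (\ref{irf}) for $(N,d')$ with $\hbar$ and $z$ exchanged. This proves (\ref{fourier}).
Since the duality exchanges $\alpha$ and $\beta$, we get $\beta=1/(u-u')$. So $R$ is normal, and Theorem \ref{th1} applies.

Finally, $\mO W=G\,\Mat(\mO)G^{-1}$ determines the lattice $G\mO^N$ up to a power of $z$. Hence $\deg\det G$ modulo $N$ is an invariant of the conjugacy
class of $W$. By Theorem \ref{th2} it is a gauge invariant. $\blacksquare$

\medskip

In particular, $R_{N,d}$ has the symmetry of arguments, up to constant conjugation, if and only if $d^2\equiv1\pmod N$.

\paragraph{Example.} The first case without this symmetry is $N/d=5/2$, where $(n_1,n_2)=(2,3)$. Here $s_1=(3x_0+x_3)/5$, $s_2=(x_0+2x_3)/5$ and
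$$
\psi=\big(1,\ \ x_2,\ \ x_1(x_1-x_2),\ \ x_2(x_1^2-x_1x_2+x_2^2),\ \ x_1x_2^2(x_1-x_2)\big)^T.
$$

\subsection{Comparison with the known $R$-matrices}

\begin{predl}\label{p42}
$R_{N,1}=R^{\rm AZ}$ for the basis $\psi_k(x_1)=(-Nx_1)^{\varrho(k)}$.
\end{predl}

\pf Here $p=1$, $n_1=N$ and $\Psi_k=(x_0+x_2-Nx_1)^{\varrho(k)}$. Let $e_i$ be the standard basis of $\mC^N$. For $i\ne j$, (\ref{sd}) gives
$$
R^{\rm sd}\,e_i\otimes e_j=\varphi_{ij}(\hbar)\,e_i\otimes e_j+\varphi_{ji}(z_1-z_2)\,e_j\otimes e_i\,.
$$
By (\ref{az}) this says that $R^{\rm AZ}$ satisfies (\ref{irf}) at $x=(0,-q_i/N,z_1)$ and $y=(\hbar,-q_j/N,z_2)$.
Fix $\hbar$ and $z_1-z_2$ and vary $z_2$ and $q$. The matrix $R^{\rm AZ}$ does not change \cite[Theorem 2]{AZ}, while the pair $(z_2+q_i,z_2+q_j)$ fills an open subset of $\mC^2$.
So the vectors $\Psi(x)\otimes\Psi(y)$ span $\mC^N\otimes\mC^N$, and the two $R$-matrices coincide. $\blacksquare$

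\medskip

Let us recall the solution of \cite{BK}. On the cuspidal cubic $E$ the simple vector bundles are the stable ones. For coprime $N,d$ the determinant identifies
their moduli space with ${\rm Pic}^d(E)\cong\mC$ (see \cite{BK} and the references there). Let $\mathcal V_u$ be a universal family, and let $z,w$ be smooth points of $E$.
The Burban-Kreussler solution is the tensor of the composition
\beq\label{bk}
{\rm Hom}(\mathcal V_v|_w,\mathcal V_u|_w)\ \xrightarrow{\ {\rm Res}_w^{-1}\ }\ {\rm Hom}(\mathcal V_v,\mathcal V_u(w))
\ \xrightarrow{\ {\rm ev}_z\ }\ {\rm Hom}(\mathcal V_v|_z,\mathcal V_u|_z)
\eq
in a trivialization of the family. Different trivializations give gauge equivalent solutions. We read (\ref{bk}) as $\hat R^{uv}(z,w)$ and
scale the affine coordinates $u$ and $z$ so that the residues are as in (\ref{poles}).

\begin{predl}\label{p43}
The Burban-Kreussler solution of rank $N$ and degree $d$ on the cuspidal cubic is gauge equivalent to $R_{N,d}$.
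For $d=1$ it is gauge equivalent to $R^{\rm AZ}$.
\end{predl}

\pf The curve $E$ is the $z$-line together with a cusp at infinity, whose completed local ring is $\mO_c$. Its regular differential is $dz$.
Glue the trivial bundle on the line to the free $\mO_c$-module $\Lambda_u$ of Lemma \ref{l41}. We get a bundle $\mathcal V_u$ of rank $N$ and degree $\deg\det G=d$.
It is simple, because ${\rm End}\,\mathcal V_u=W\cap\Mat[z]=\mC$. Its determinant is given by the module $(1+u/z)\det G\cdot\mO_c$, so $u$ is an affine coordinate on ${\rm Pic}^d(E)$.
Thus $\mathcal V_u$ is a universal family. The space ${\rm Hom}(\mathcal V_v,\mathcal V_u(w))$ consists of the elements of $W_{u-v}$ of the form $X/(z-w)$ plus a polynomial.
So (\ref{bk}) equals $\hat R_W^{u-v}(z,w)$. It remains to use Theorem \ref{th3} and Proposition \ref{p42}. $\blacksquare$

\end{document}
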